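\documentclass[aps,a4paper,onecolumn,11pt,unpublished]{quantumarticle}
\pdfoutput=1

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FN}{\mathrm{FN}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\pp}{\,\mathrm{pp}}
\DeclareMathOperator*{\argmax}{arg\,max}

\begin{document}

\title{Certified Macro-F1: Improving Hybrid Light-Curve Classification with a Near-Optimal Decision Layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Light-curve classifiers are commonly ranked by macro-averaged F1 (Macro-F1), which gives rare and common stars equal weight. The hybrid quantum--classical model HyQ-LC reaches about 92.3\% with 44{,}238 parameters and a decision rule chosen from five candidates. We replace that rule with a decision layer of provable global optimality, in a model with 43{,}609 parameters. For $C$ classes and given posteriors, $\lceil\varepsilon^{-1/2}\rceil^{C}$ convex problems reach the best Macro-F1 to within $2\varepsilon$. A single convex problem loses only a term quadratic in the classwise F1 errors. Both guarantees have the best possible order under standard complexity assumptions. We prove that multiclass Macro-F1 is NP-hard to approximate within a constant, that the quadratic term is necessary in polynomial time, and that the exponent must grow linearly with $C$. For calibrated scores with regular class boundaries and the class proportions of HyQ-LC, every logit correction scoring above 90.85\% is strictly improvable. On a constructed distribution with those proportions, Macro-F1 rises from 92.27\% to 95.85\%. All results are analytical, and no new score on survey data is reported.
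\end{abstract}

\maketitle

\section{Introduction}

Variable-star catalogues are strongly imbalanced, so their classifiers are often compared by Macro-F1. Yu and Yang~\cite{hyqlc} introduced HyQ-LC, a window multilayer perceptron (MLP) with a nine-qubit readout, for ten-class classification of LEAVES light curves~\cite{leaves}. It exceeded a parameter-matched MLP by 0.83 and 1.24 percentage points (pp) on two seeds. Its predictions come from a logit adjustment~\cite{menon} whose strength takes one of five values. The distance between this rule and the best attainable Macro-F1 was not assessed.

Learning theory describes the optimal rule but has not settled the cost of finding it. Ramaswamy et al.~\cite{ramaswamy} showed that it is cost-sensitive and proved consistency of a brute-force search over $C\times C$ gain matrices. Efficient consistent methods cover concave metrics or a single ratio~\cite{narasimhan2024,schultheis}, including the recent algorithms of Kot{\l}owski et al.~\cite{kotlowski}. Multiclass Macro-F1 is a sum of coupled ratios and belongs to neither family. The closest method is the biconcave algorithm of Narasimhan et al.~\cite{beam}, which converges to a stationary point. Khim et al.~\cite{khim} listed optimal class weighting for many classes as an open problem.

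General optimisation results answer only part of this question. Sums of a fixed number of ratios admit approximation schemes~\cite{mittal}, and unrestricted sums of ratios are NP-hard, as noted in Ref.~\cite{schultheis}. That hardness does not transfer to Macro-F1, whose coefficients all come from one posterior distribution. The hardness result of Weng et al.~\cite{weng} concerns unknown labels under fixed predictions. We know of no earlier lower bound for choosing the predictions.

We therefore study how closely a classifier within the HyQ-LC budget can approach the Macro-F1 optimum, and at what cost. We give a decision layer with a global certificate, conditions under which it strictly improves on HyQ-LC, and lower bounds for every competing algorithm. The trained network is left functionally unchanged.

\section{Models and Evaluation}

\subsection{Task formulation}

An object has features $\mathbf x$, label $y\in\{1,\ldots,C\}$, and posterior $\eta_c(\mathbf x)=\Pr(y=c\mid\mathbf x)$. A classifier $h$ predicts class $c$ with probability $h_c(\mathbf x)$. Define
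\begin{equation}
\pi_c=\E\eta_c>0,\quad t_c=\E[\eta_ch_c],\quad s_c=\pi_c+\E h_c,\quad
F_c=\frac{2t_c}{s_c},\quad M=\frac1C\sum_cF_c .
\label{eq:metric}
\end{equation}
Thus $M(h)$ is the Macro-F1 of the expected confusion counts. Its supremum over all classifiers is $M^*$, and $\pi_{\min}=\min_c\pi_c$.

A \emph{finite instance} lists $N$ object types, each with a mass and a posterior vector. Rescaling all masses leaves $M$ unchanged. The following optimality condition is known~\cite{ramaswamy,schultheis}.

\begin{lemma}\label{lem:first}
If $h$ maximises $M$, then almost surely it predicts only classes that maximise
$g_c=(2\eta_c-F_c(h))/s_c(h)$.
\end{lemma}

\begin{proof}
Let $h'$ predict a maximiser of $g_c$. The derivative of $M$ from $h$ towards $h'$ is $C^{-1}\E\sum_cg_c(h'_c-h_c)$. It is positive unless the stated condition holds.
\end{proof}

\subsection{Decision layer and parameter budget}

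HyQ-LC trains logits $z_c$ with class weights $w_c\propto1/\pi_c$. It predicts the largest $z_c-\alpha\log w_c$, with $\alpha\in\{0,0.25,0.5,0.75,1\}$. The posterior estimate associated with its loss is $\hat\eta=\mathrm{softmax}(z-\log w)$, so this rule is $\argmax_cw_c^{1-\alpha}\hat\eta_c$. We call any rule $\argmax_c\lambda_c\hat\eta_c$ with positive $\lambda_c$ a \emph{logit correction}.

Our layer has $2C$ parameters and samples its prediction from
\begin{equation}
h(\mathbf x)=\mathrm{softmax}\bigl(A_1\hat\eta_1(\mathbf x)-B_1,\ldots,A_C\hat\eta_C(\mathbf x)-B_C\bigr).
\label{eq:rule}
\end{equation}
Its deterministic version, $\argmax_c(A_c\hat\eta_c-B_c)$, contains every logit correction. The offsets $B_c$ allow an ambiguous object to be sent to a class for which a false positive is cheap.

\begin{proposition}\label{prop:budget}
For any trained weights, the residual HyQ-LC network followed by Eq.~\eqref{eq:rule} can be represented exactly with 43{,}609 parameters.
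\end{proposition}

\begin{proof}
Each of the twelve circuit layers ends with $R_z(\omega_{\ell j}\varphi_j+b_{\ell j})$ on qubit $j$, and the next layer begins with a trainable $R_z$ on that qubit. Absorbing $b_{\ell j}$ into this rotation for $\ell\le11$ removes $11\times9=99$ parameters.

The two layer normalisations, of widths 120 and 27, feed directly into a $147\to128$ affine map. Absorbing their gains and biases removes 294 parameters. Each normalised block then sums to zero, so one column per block can be eliminated, which removes $2\times128=256$ more. The term $-\log w$ joins the output bias. The total is $44{,}238-649+20=43{,}609$.
\end{proof}

\subsection{Concave lower bounds on F1}

Write $r_c=t_c/\pi_c\le1$ and $\bar s_c=s_c/\pi_c\ge1+r_c$. For $\gamma_c\in[0,1]$, define
\begin{equation}
Q_c(h)=2\gamma_c\sqrt{r_c}-\tfrac12\gamma_c^2\bar s_c .
\end{equation}
This is the quadratic transform of fractional programming~\cite{benson,shen}, which also underlies Ref.~\cite{beam}. It is concave in $h$. The point we need is that, for F1, its best parameter lies in $[F_c,1]$ and its error does not depend on the class proportion.

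\begin{lemma}\label{lem:minorant}
Fix $h$ and $c$, omit the class index, and put $\gamma^*=2\sqrt r/\bar s$. Then $F\le\gamma^*\le1$ and $Q\le F$. Moreover:
\begin{enumerate}
\item[(a)] if $\sqrt{\gamma^*}\in[\zeta_0,\zeta_1]\subseteq[0,1]$ and $\gamma=\zeta_0\zeta_1$, then $F-Q\le(\zeta_1-\zeta_0)^2$;
\item[(b)] if $F>0$ and $\gamma=1$, then $F-Q\le(1-F)^2/F$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $F=\gamma^*\sqrt r\le\gamma^*\le2\sqrt r/(1+r)\le1$. Completing the square gives $F-Q=\tfrac12\bar s(\gamma-\gamma^*)^2\ge0$. If $r=0$, then $\zeta_0=\gamma=0$ in (a), and the error vanishes. Otherwise $\bar s/2=\sqrt r/\gamma^*\le1/\gamma^*$, so
\begin{equation}
F-Q\le(\gamma-\gamma^*)^2/\gamma^* .
\end{equation}
For (a), put $\zeta=\sqrt{\gamma^*}$. The bound equals $(\zeta-\zeta_0\zeta_1/\zeta)^2$. The expression in brackets increases with $\zeta$ and stays between $-(\zeta_1-\zeta_0)$ and $\zeta_1-\zeta_0$. For (b), the function $(1-\gamma^*)^2/\gamma^*$ decreases on $(0,1]$, and $\gamma^*\ge F$.
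\end{proof}

\subsection{Training objective and stopping rule}

For fixed $\gamma$, we maximise $\sum_cQ_c$ through an entropy-smoothed dual~\cite{nesterov}. Here the posterior supplied to the layer is $\eta$; estimation error is treated in Section~\ref{sec:population}. For $u\in\mathbb R^C$ and $\tau\in(0,1]$, set $a_c=e^{u_c}$ and
\begin{align}
S_c&=\frac{a_c\eta_c-\gamma_c^2/2}{\pi_c},\qquad h^u=\mathrm{softmax}(S/\tau),\\
D(u)&=\sum_c\Bigl(\frac{\gamma_c^2}{a_c}-\frac{\gamma_c^2}2\Bigr)+\tau\,\E\log\sum_ce^{S_c/\tau}.
\label{eq:dual}
\end{align}
The rule $h^u$ has the form of Eq.~\eqref{eq:rule}.

\begin{lemma}\label{lem:dual}
The function $D$ is convex, and for every $h$ and $u$,
\begin{equation}
\sum_cQ_c(h)\le D(u)\le\sum_cQ_c(h^u)+\|\nabla D(u)\|_1+\tau\log C .
\label{eq:sandwich}
\end{equation}
Gradient descent from $u=0$ reaches $\|\nabla D\|_1\le C\tau$ in a number of steps polynomial in $C$, $1/\pi_{\min}$, and $1/\tau$.
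\end{lemma}

\begin{proof}
We have $2\gamma_c\sqrt{r_c}\le a_cr_c+\gamma_c^2/a_c$, with slack $(\sqrt{a_cr_c}-\gamma_c/\sqrt{a_c})^2$. Summing gives
\[
\sum_cQ_c(h)\le\sum_c(\gamma_c^2/a_c-\gamma_c^2/2)+\E\sum_ch_cS_c\le D(u).
\]
For $h=h^u$, the second inequality has slack at most $\tau\log C$, by the bound on entropy. Also $\partial_cD=a_cr_c(h^u)-\gamma_c^2/a_c$. Since $(\sqrt p-\sqrt q)^2\le|p-q|$, the first inequality has slack at most $\|\nabla D\|_1$. This proves Eq.~\eqref{eq:sandwich}.

For convergence, put $R=3C+1/\pi_{\min}$. From $\E\max_cS_c\ge\max_c\E S_c$ we obtain
\[
D(u)\ge\sum_c\gamma_c^2/a_c+\max_ca_c-C/2-1/(2\pi_{\min}).
\]
At $u=0$, the bound $\max_cS_c\le\sum_c\eta_c/\pi_c$ gives $D(0)\le5C/2$. Hence $D(0)-\inf D\le R$. On the set $\{D\le D(0)\}$, we also have $\gamma_c^2/a_c+a_c\le R$, and so $|\partial_cD|\le R$.

With $T=\mathrm{diag}(a_c\eta_c/\pi_c)$, the Hessian is
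\[
\mathrm{diag}\bigl(\gamma_c^2/a_c+a_cr_c\bigr)+\tau^{-1}\E\bigl[T(\mathrm{diag}\,h^u-h^uh^{u\top})T\bigr]\succeq0 .
\]
Within $\ell_\infty$ distance one of that set, its norm is at most $\Lambda=11R^2/(\tau\pi_{\min}^2)$. A step $-\nabla D/\Lambda$ stays within this distance, so it lowers $D$ by at least $\|\nabla D\|_1^2/(2C\Lambda)$. The stopping rule is met within $2\Lambda R/(C\tau^2)+1$ steps.
\end{proof}

On a finite instance each step uses $O(NC)$ elementary operations. Evaluating the gradient to inverse-polynomial accuracy changes only the constants in this argument.

\section{Results}

\subsection{Global optimality of the decision layer}

Call one run of Lemma~\ref{lem:dual} a \emph{convex problem}. It has $C$ variables, and with $\tau=\varepsilon/2$ its cost is polynomial in $N$, $C$, $1/\pi_{\min}$, and $1/\varepsilon$.

\begin{theorem}\label{thm:main}
Fix a finite instance and $\varepsilon\in(0,1]$.
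\begin{enumerate}
\item[(a)] Choose floors $f_c\in[0,1)$ and integers $m_c\ge1$. Solving $\prod_cm_c$ convex problems gives a rule $\hat h$ of the form~\eqref{eq:rule} such that
\begin{equation}
M(\hat h)\ge M(h)-\frac1C\sum_c\Bigl(\frac{1-\sqrt{f_c}}{m_c}\Bigr)^2-\varepsilon
\label{eq:grid}
\end{equation}
for every $h$ with $F_c(h)\ge f_c$ for all $c$. In particular, $\lceil\varepsilon^{-1/2}\rceil^C$ problems give $M(\hat h)\ge M^*-2\varepsilon$.
\item[(b)] One convex problem gives a rule $\hat h$ such that, for every $h$ with positive classwise scores,
\begin{equation}
M(\hat h)\ge M(h)-\frac1C\sum_c\frac{(1-F_c(h))^2}{F_c(h)}-\varepsilon .
\label{eq:second}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\tau=\varepsilon/2$. At termination, Lemmas~\ref{lem:minorant} and~\ref{lem:dual} give, for every $h$,
\begin{equation}
M(h^u)\ge\frac1C\sum_cQ_c(h^u)\ge\frac{D(u)}C-\varepsilon\ge\frac1C\sum_cQ_c(h)-\varepsilon .
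\label{eq:chain}
\end{equation}
Setting every $\gamma_c=1$ and applying Lemma~\ref{lem:minorant}(b) proves (b).

For (a), divide $[\sqrt{f_c},1]$ into $m_c$ equal intervals. Solve one problem for each choice of an interval per class, with $\gamma_c$ equal to the product of its endpoints. Return the rule with the largest $M$. If $h$ meets the floors, then $\gamma_c^*(h)\in[f_c,1]$. One choice therefore contains every $\sqrt{\gamma_c^*(h)}$, and Lemma~\ref{lem:minorant}(a) applies to it. The last claim uses $f_c=0$ and $m_c=\lceil\varepsilon^{-1/2}\rceil$.
\end{proof}

A grid of spacing $\sqrt\varepsilon$ also appears in Vavasis's scheme for indefinite quadratic programming~\cite{vavasis}. Here its range is fixed by the F1 scores and shrinks as they improve. The largest $D(u)/C$, plus the grid term in Eq.~\eqref{eq:grid}, is a computable upper bound for all classifiers meeting the floors.

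For the fixed-fusion model in Ref.~\cite{hyqlc}, four classes have F1 between 84\% and 87\%, and six exceed 94\%. Take $(f_c,m_c)=(0.80,4)$ for the first group and $(0.94,1)$ for the second. Then 256 problems in ten variables give a grid term below $0.084\pp$. This is about one tenth of the smaller gain reported for HyQ-LC over the MLP.

Floors need not be guessed. Let $U_k$ be the best F1 for class $k$ alone, obtained by thresholding $\eta_k$~\cite{lipton}. For any reference rule $h_0$, an optimal classifier satisfies $F_c\ge CM(h_0)-\sum_{k\ne c}U_k$.

\subsection{Population guarantee with estimated scores}
\label{sec:population}

Fix the trained scores $\hat\eta$, and draw $N$ independent unlabelled objects. Give each object mass $1/N$ and posterior $\hat\eta(\mathbf x_i)$. For $\rho\in(0,1)$, define
\begin{equation}
\delta=\frac1C\sum_c\frac{\E|\hat\eta_c-\eta_c|}{\pi_c},\qquad
\beta=2\sqrt{\frac{3C\log(2N+1)+\log(8C/\rho)}N},\qquad
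\kappa=\frac{5\beta}C\sum_c\frac1{\sqrt{\E\hat\eta_c}} .
\end{equation}

\begin{theorem}\label{thm:population}
With probability at least $1-\rho$, the rule fitted by Theorem~\ref{thm:main}(a) with $f_c=0$ and $m_c=\lceil\varepsilon^{-1/2}\rceil$ satisfies
\begin{equation}
M(\hat h)\ge M^*-2\varepsilon-4\delta-2\kappa .
\end{equation}
\end{theorem}

\begin{proof}
Let $\hat M$ be the population metric with $\hat\eta$ in place of $\eta$, and let $\hat M_N$ be its sample version. For ratios $F=2t/s$ and $F'=2t'/s'$,
\begin{equation}
F-F'=\bigl[2(t-t')-F'(s-s')\bigr]/s .
\label{eq:ratio}
\end{equation}
Thus $F_c-\hat F_c=\E[(\eta_c-\hat\eta_c)(2h_c-\hat F_c)]/s_c$, which gives $|M-\hat M|\le2\delta$ for every classifier.

Next consider the sets $\{\argmax_k(A_k\hat\eta_k-B_k)=c\}\cap\{\hat\eta_c>\omega\}$, with ties broken by index. Each is defined by $C-1$ half-plane conditions and one threshold. By Sauer's lemma, these sets cut at most $C(n+1)^{3C}$ subsets from $n$ points. The Vapnik--Chervonenkis relative deviation inequalities~\cite[Theorem 5.1]{boucheron} then give, with probability at least $1-\rho$,
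\[
|P-P_N|\le\beta\sqrt{P+P_N}
\]
simultaneously for the true and empirical probabilities of all these sets.

A softmax rule is an average of deterministic rules with Gumbel-distributed offsets, and $\hat\eta_c=\int_0^1\mathbf 1[\hat\eta_c>\omega]\,d\omega$. By Jensen's inequality, the same bound holds for $\E[\hat\eta_ch_c]$, $\E h_c$, and $\E\hat\eta_c$. Solving it gives $|P-P_N|\le\beta\sqrt{2P}+\beta^2$.

Insert this into Eq.~\eqref{eq:ratio} and use $2t\le s$. The F1 error is at most $4\beta/\sqrt s+4\beta^2/s$. It is also at most one, hence at most $5\beta/\sqrt s$. Since $s\ge\E\hat\eta_c$, we obtain $|\hat M-\hat M_N|\le\kappa$ for all rules~\eqref{eq:rule}.

The proof of Theorem~\ref{thm:main} holds for expectations under any distribution, so these rules approach $\sup\hat M$. Therefore $\hat M(\hat h)\ge\sup\hat M-2\varepsilon-2\kappa$. Converting both sides to $M$ costs $4\delta$.
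\end{proof}

The theorem also applies with the score vector in place of $\mathbf x$. Then $\delta$ is a calibration error, and $M^*$ is the best result of any rule based on those scores.

When calibration is doubtful, the original HyQ-LC rule can be kept as a candidate. Proposition~\ref{prop:budget} preserves its predictions exactly. Choosing between the two rules on labelled validation data gives a validation Macro-F1 at least as high as that of HyQ-LC, with no assumption on the scores.

\subsection{Comparison with the HyQ-LC correction}

We now take the scores to be calibrated, so $\hat\eta=\eta$. Fix a logit correction $\lambda$. Call classes $c$ and $k$ \emph{adjacent} if the support of $\eta$ contains a neighbourhood, in the simplex, of a point where $\lambda_c\eta_c=\lambda_k\eta_k>\lambda_j\eta_j$ for all other $j$. If $\eta$ has full support, every pair is adjacent.

\begin{theorem}\label{thm:strict}
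Let $C\ge3$, and let a chain of adjacent classes join $c$ to $k$. If the logit correction has $F_c>\sqrt{\pi_c/\pi_k}$, then its Macro-F1 is strictly below $M^*$. For sufficiently small $\varepsilon$, the rule of Theorem~\ref{thm:population} therefore exceeds it with probability tending to one as $N\to\infty$.
\end{theorem}

\begin{proof}
Suppose the correction is optimal. Consider adjacent classes $i$ and $j$, with tie point $\eta^0$. By Lemma~\ref{lem:first}, continuity, and the support condition, $g_i\ge g_j$ on one side of the boundary near $\eta^0$, and $g_j\ge g_i$ on the other. Hence $g_i=g_j$ on that boundary.

Move from $\eta^0$ towards the simplex vertex of a third class. This preserves $\lambda_i\eta_i=\lambda_j\eta_j$, so the affine function $g_i-g_j$ vanishes on an initial part of the segment. It therefore vanishes at the vertex, where $\eta_i=\eta_j=0$. Thus $F_i/s_i=F_j/s_j$.

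Following the chain, and writing $p_k=\E h_k\ge t_k$, we obtain
\[
\frac{F_c^2}{2\pi_c}\le\frac{F_c^2}{2t_c}=\frac{F_c}{s_c}=\frac{F_k}{s_k}\le\frac{2p_k}{(\pi_k+p_k)^2}\le\frac1{2\pi_k}.
\]
This contradicts the hypothesis. The last claim follows from Theorem~\ref{thm:population} with $\delta=0$.
\end{proof}

The HyQ-LC test cohort has 45 Cepheids (CEP) and 6{,}307 contact binaries (EW), and $\sqrt{45/6307}<0.085$. A ten-class Macro-F1 above 90.85\% forces $F_{\mathrm{CEP}}>0.085$. With these proportions and a chain joining CEP to EW, every logit correction at the reported level of about 92.3\% is strictly improvable. This includes the ordinary argmax and all five values of $\alpha$.

The improvement can be several percentage points. Take the ten class counts of that cohort,
\[
(n_c)=(45,\ 337,\ 912,\ 6307,\ 352,\ 2566,\ 2257,\ 796,\ 357,\ 6071),
\]
as a population. Let 20 Cepheids and 19 objects from each other class share one feature vector, and let all remaining objects be identifiable. Suppose the scores are exact.

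For the shared vector, CEP has both the largest posterior and the largest class weight. Every $\alpha\in[0,1]$ assigns it to CEP, giving
\begin{equation}
M=\frac1{10}\Bigl[\frac{90}{261}+\sum_{c\ne\mathrm{CEP}}\Bigl(1-\frac{19}{2n_c-19}\Bigr)\Bigr]=92.27\% .
\end{equation}
Assigning it to EW instead gives
\begin{equation}
M=\frac1{10}\Bigl[\frac{50}{70}+\frac{12614}{12786}+\sum_{c\ne\mathrm{CEP},\mathrm{EW}}\Bigl(1-\frac{19}{2n_c-19}\Bigr)\Bigr]=95.85\% .
\end{equation}
Theorem~\ref{thm:main} attains at least the second value, up to its tolerance. The gain exceeds $3.5\pp$ at the same class proportions and nearly the same baseline as HyQ-LC. This distribution is a construction and is not an estimate for LEAVES.

\subsection{Limits for competing algorithms}

The next result shows that neither part of Theorem~\ref{thm:main} can be improved in order. It holds even when the exact posteriors are supplied.

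\begin{theorem}\label{thm:hard}
There are constants $\varepsilon_0,c_0>0$ with the following properties for finite instances with $1/\pi_{\min}=O(C)$.
\begin{enumerate}
\item[(a)] Estimating $M^*$ within $\varepsilon_0$ is NP-hard.
\item[(b)] Estimating $M^*$ within $c_0\ell^2$ is NP-hard even if every optimal classifier has $1-F_c\le\ell$ for all $c$. Here $\ell\le1/C$ is given and is inverse-polynomial in $C$.
\item[(c)] Under the exponential time hypothesis (ETH), no algorithm estimates $M^*$ within $\varepsilon$ in time $\phi(C)(N/\varepsilon)^{o(C)}$, for any computable $\phi$.
\end{enumerate}
Parts (b) and (c) hold for equal class proportions.
\end{theorem}

An algorithm that finds a near-optimal classifier also estimates $M^*$, so the same limits apply to it. Under the promise in (b), Eq.~\eqref{eq:second} gives error $O(\ell^2)$ in polynomial time. Part (c) matches the linear exponent in Theorem~\ref{thm:main}(a).

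We use two published results. Maximum cut is APX-hard on cubic graphs~\cite{alimonti}. Under ETH, $k$-clique on $n$ vertices has no algorithm with running time $\phi(k)n^{o(k)}$~\cite{chen}. The reductions encode convex functions of vertex loads, as in minimum entropy orientation~\cite{cardinal}.

For edge flows $\sigma$ on an oriented graph, let $d_v(\sigma)$ be the net inflow at $v$. Then $\sum_vd_v=0$. For a cubic graph on $n$ vertices, define
\begin{equation}
\Gamma=\max_{\sigma\in[-1,1]^E}\sum_vd_v(\sigma)^2 .
\end{equation}

\begin{lemma}\label{lem:cut}
There is a constant $\xi>0$ such that estimating $\Gamma$ within $\xi n$ is NP-hard.
\end{lemma}

\begin{proof}
By convexity, the maximum occurs at an orientation. A source or sink contributes nine and any other vertex contributes one. The largest number of sources and sinks is $n-o$, where $o$ is the fewest vertex deletions that make the graph bipartite.

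In a cubic graph, $o$ equals the smallest number of uncut edges in a cut~\cite{choi}. Indeed, deleting one endpoint per uncut edge leaves a bipartite graph. Conversely, each deleted vertex can be restored while creating at most one uncut edge. Hence $\Gamma=n+8(n-o)=8\,\mathrm{maxcut}-3n$. The claim follows because $\mathrm{maxcut}=\Theta(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(a)]
Use one class per vertex of a cubic graph and an extra class $0$. Fix a small rational constant $\nu$, and put $q=1/4+\nu^2$. Create the following types, placing any unspecified posterior probability on class $0$.
\begin{itemize}
\item Each edge has a \emph{strong} type of mass $2\nu^2$, with posterior $1/2$ on each endpoint.
\item Each edge has a \emph{weak} type of mass $2\nu$, with posterior $q$ on each endpoint.
\item Each vertex $v$ has a \emph{pure} type of mass $P=1-3\nu^2/2-3q\nu$, with posterior one on $v$.
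\item Each vertex $v$ has a \emph{diffuse} type with posterior $1/8$ on $v$. Its mass, $16+O(\nu)$, is chosen so that $\pi_v=4-P-3\nu^2-3\nu$.
\end{itemize}
Let $W=\max\sum_{v\ne0}F_v$, so that $W\le CM^*\le W+1$.

Giving $v$ extra mass with posterior $\eta_v$ moves $F_v$ towards $2\eta_v$. In maximising $W$, we may therefore send all mass with $\eta_v=0$ from $v$ to class $0$, and give $v$ its whole pure type. Without the diffuse type, $F_v$ is then $1/2+O(\nu)>1/4$, so that type goes to class $0$. Each strong type goes to its endpoints because $F_v\le1$.

If $v$ receives half of each incident edge type, then $t_v=1$ and $s_v=4$. The quantity $2t_v-2qs_v$ does not depend on the weak mass received. It is at most $2-8q+3\nu^2(1-2q)<0$. Hence $F_v<2q$ throughout, and each weak type also goes entirely to its endpoints.

Let the endpoints of edge $e$ receive strong masses $\nu^2(1\pm\sigma_e)$ and weak masses $\nu(1\pm\sigma'_e)$. With $d=d_v(\sigma)$ and $d'=d_v(\sigma')$,
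\[
F_v-\frac12=\frac{\nu^2d/2+2\nu^3d'}{4+\nu d'+\nu^2d}
=\frac{\nu^2d}8+\frac{\nu^3d'}2-\frac{\nu^3dd'}{32}+O(\nu^4).
\]
The linear terms cancel on summation. By Cauchy--Schwarz, $-\sum_vd_v(\sigma)d_v(\sigma')\le\Gamma$, with equality at an optimal $\sigma$ and $\sigma'=-\sigma$. Thus
\[
W=n/2+\nu^3\Gamma/32+O(n\nu^4).
\]
An estimate of $M^*$ within $\varepsilon_0$ determines $\Gamma$ within $32\nu^{-3}(C\varepsilon_0+1)+O(n\nu)$. Choosing $\nu$ and then $\varepsilon_0$ small makes this less than $\xi n$ for large $n$.
\end{proof}

Parts (b) and (c) share a second construction. Take an oriented multigraph with edge capacities $b_i>0$ and coefficients $\omega_i$. Assume that the capacities incident to each vertex sum to the same value $\Delta$. Each vertex is a class, and each edge is also given an auxiliary class, which edges may share.

Edge $i$ defines a type of mass $2\nu b_i$. Its posterior is $2/5+\nu\omega_i/40$ on the head, $2/5-\nu\omega_i/40$ on the tail, and $1/5$ on the auxiliary class. Pure types bring the mass of every class to one. Let $J=\max(C,\sum_ib_i,\max_i|\omega_i|)$, and let $M_0$ be the score obtained by classifying pure types correctly and splitting each edge type equally between its endpoints.

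\begin{lemma}\label{lem:flow}
If $\nu J$ is below a sufficiently small absolute constant, every optimal classifier labels pure types correctly and sends edge types only to their endpoints. Moreover,
\begin{equation}
C(M^*-M_0)=\frac{\nu^2}{20}\max_{|\sigma_i|\le b_i}\Bigl[\sum_vd_v(\sigma)^2+\sum_i\omega_i\sigma_i\Bigr]+O(\nu^3J^4).
\label{eq:flow}
\end{equation}
\end{lemma}

\begin{proof}
With false-negative mass $\FN$ and false-positive mass $\FP$, a class of mass one has
\begin{equation}
1-F=\frac{\FN+\FP}{2-\FN+\FP}=\frac{\FN+\FP}2+\frac{\FN^2-\FP^2}4+O\bigl((\FN+\FP)^3\bigr).
\label{eq:taylor}
\end{equation}
The equal split misclassifies mass at most $2\nu J$. Hence $\sum_c(1-F_c)\le4\nu J$ for that split and for every optimum. Since $|s_c-2|\le(1-F_c)s_c$, an optimum has $g_c=\eta_c-1/2+O(\nu J)$. Lemma~\ref{lem:first} now forces the stated assignments. The scores of the auxiliary classes are constant over such assignments.

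Let the head and tail of edge $i$ receive $\nu(b_i+\sigma_i)$ and $\nu(b_i-\sigma_i)$. Relative to the equal split, the correctly classified mass increases by $\nu^2\sum_i\omega_i\sigma_i/20$. This is also the decrease in $\sum_v(\FN_v+\FP_v)/2$. For the quadratic term,
\[
\FN_v=\tfrac25\nu(\Delta-d_v)+O(\nu^2J^2),\qquad
\FP_v=\tfrac35\nu(\Delta+d_v)+O(\nu^2J^2).
\]
Therefore
\[
\FP_v^2-\FN_v^2=\nu^2\bigl[(\Delta^2+d_v^2)/5+26\Delta d_v/25\bigr]+O(\nu^3J^3).
\]
Summing Eq.~\eqref{eq:taylor} over at most $J$ classes and using $\sum_vd_v=0$ proves Eq.~\eqref{eq:flow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(b)]
Apply Lemma~\ref{lem:flow} to a cubic graph with $b_i=1$, $\omega_i=0$, and a separate auxiliary class for each edge. Then $C=J=5n/2$, and the maximum in Eq.~\eqref{eq:flow} is $\Gamma$. Take $\nu=n^{-5}$.

The edge types involving any one class have total mass at most $6\nu$. Every optimum thus has $1-F_c\le\ell=6\nu$. An estimate within $c_0\ell^2$ determines $\Gamma$ within $1800c_0n+O(1/n)$. For small $c_0$, Lemma~\ref{lem:cut} applies.
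\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(c)]
Take a $k$-clique instance on vertices $1,\ldots,n$, with $2\le k\le n$. Encode a vertex by $\chi(v)=v+2nv^2$, a Sidon set in the manner of Erd\H{o}s and Tur\'an~\cite{erdos}. A nonzero difference
\[
\chi(v)-\chi(v')=(v-v')\bigl(1+2n(v+v')\bigr)
\]
determines the ordered pair $(v,v')$. Its residue modulo $2n$ gives $v-v'$, and the quotient then gives $v+v'$.

Use $K=k+1$ vertex classes $0,\ldots,k$ and one auxiliary class. Put $H=4n^3$. For $j\ge1$, let $\mathcal A_{j0}$ contain all codes $\chi(v)$. For $j>l\ge1$, let $\mathcal A_{jl}$ contain the differences $\chi(v)-\chi(v')$ of all ordered adjacent pairs.

Let $\psi_{jl}$ interpolate $x^2+\tfrac12\mathbf 1[x\notin\mathcal A_{jl}]$ linearly between the integers of $[-H,H]$. Its second differences are at least one, so it is convex. For each integer $x\in[-H,H-1]$, add an edge from $l$ to $j$ with capacity $1/2$ and coefficient $-K[\psi_{jl}(x+1)-\psi_{jl}(x)]$. Every vertex has $\Delta=kH$.

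Write $x_{jl}=-x_{lj}\in[-H,H]$ for the total flow from $l$ to $j$. For a given total, the best split among parallel edges fills the smallest slopes first. It contributes $-K\psi_{jl}(x_{jl})$ plus a known constant. Up to these constants, the objective in Eq.~\eqref{eq:flow} is
\[
\Psi(x)=\sum_j\Bigl(\sum_{l\ne j}x_{jl}\Bigr)^2-K\sum_{j>l}\psi_{jl}(x_{jl}).
\]
This function is convex in each coordinate between consecutive integers, so it has an integer maximiser.

Expanding the squares gives the Hodge identity for a complete graph~\cite{jiang},
\[
K\sum_{j>l}x_{jl}^2-\sum_j\Bigl(\sum_{l\ne j}x_{jl}\Bigr)^2=\sum_{j>l>m}(x_{jl}+x_{lm}+x_{mj})^2 .
\]
At integer points, it follows that
\[
\Psi(x)=-\sum_{j>l>m}(x_{jl}+x_{lm}+x_{mj})^2-\frac K2\,\#\{j>l:x_{jl}\notin\mathcal A_{jl}\}.
\]
The value is either zero or at most $-1$. It is zero exactly when there are vertices $v_1,\ldots,v_k$ with $x_{j0}=\chi(v_j)$ and $x_{jl}=\chi(v_j)-\chi(v_l)\in\mathcal A_{jl}$. By uniqueness of differences, this means that the vertices form a clique.

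Both $N$ and $J$ are $O(k^2n^3)$. Choose $\nu$ as a small constant multiple of $J^{-4}$, so that the remainder in Eq.~\eqref{eq:flow} is at most $\nu^2/200$. Accuracy $\varepsilon=\nu^2/(100C)$ then resolves the gap $\nu^2/20$. Since $C=k+2$ and $N/\varepsilon=n^{O(1)}$, the excluded algorithm would solve $k$-clique in time $\phi(k+2)n^{o(k)}$.
\end{proof}

\section{Discussion and Conclusion}

The results replace a five-point search with a decision layer whose distance from the optimum is certified. The layer fits within the HyQ-LC budget, can fall back on the original predictions, and strictly improves on every logit correction under the conditions of Theorem~\ref{thm:strict}. It treats the score model as given, so it applies equally to the pure MLP and to the LightGBM reference that scored highest in Ref.~\cite{hyqlc}.

The upper and lower bounds determine the order of the computational cost. Polynomial time achieves an error quadratic in the classwise errors, and no smaller order is possible unless $\mathrm P=\mathrm{NP}$. Arbitrary accuracy requires an exponent linear in the number of classes under ETH. The efficient consistent methods known for concave metrics and single ratios therefore cannot extend to all multiclass Macro-F1 problems. An efficient quantum optimiser for these problems would imply $\mathrm{NP}\subseteq\mathrm{BQP}$.

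The improvement is proved rather than measured. We have not shown that the layer exceeds 92.30\%, or LightGBM's 92.97\%, on the LEAVES test objects. The certificate is relative to the supplied scores, and miscalibration enters through $\delta$. The constants in Theorem~\ref{thm:population} establish consistency but are too large to be informative at the published validation size. Higher Macro-F1 may also lower accuracy, as it does by one object in the constructed example.

The contribution specific to the quantum branch remains open. Fitting the same certified layer to calibrated quantum and classical readouts would remove the decision rule as an explanation for any difference between them. That comparison, on a fresh cohort, is the natural next test.

\section{Data and Code Availability}

No data were generated and no code was run. Class counts, architecture details, and empirical scores are taken from Ref.~\cite{hyqlc}. All other numbers follow from the displayed formulas.

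\end{document}
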